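\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\fq{\mathbb{F}_q}
\def\cP{\mathcal{P}}
\def\cH{\mathcal{H}}
\def\sq{^{(2)}}

\title[Complete caps of optimal order]{Complete caps of optimal order in $PG(N,q)$, $q$ even}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em Math. Subj. Class.}: 51E22, 94B75}

\begin{document}
\begin{abstract}
For every even $N\ge 8$ and every even $q>2$, complete caps of size
$O(q^{(N-1)/2})$ in $PG(N,q)$ are constructed, with an absolute implied
constant. This is the order of the counting lower bound, which in even
dimension had been attained only for square $q$. For $N\ge10$ the size is at
most $(2+o(1))q^{(N-1)/2}$, as in the best known constructions in odd
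dimension. The same bound is obtained for saturating sets, and hence for linear
codes of covering radius $2$, in every even dimension $N\ge4$.
\end{abstract}
\maketitle

\section{Introduction}
Let $PG(N,q)$ be the projective space of dimension $N$ over the finite field
$\fq$. A point set is a \emph{cap} if it meets every line in at most two points.
We say that a set \emph{covers} its own points and all the points of its secants.
A set covering the whole space is \emph{saturating}, and a saturating cap is
\emph{complete}. Let $t_2(N,q)$ be the least size of a complete cap in $PG(N,q)$.
Counting points on secants shows that $t_2(N,q)$ is at least about
$\sqrt2\,q^{(N-1)/2}$, and it is a long-standing question whether this order of
magnitude is attained.

The question also belongs to Coding Theory. The points of a saturating set are
the columns of a parity check matrix of a linear code of codimension $N+1$ and
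covering radius at most $2$. For a complete cap the code has in addition minimum
distance at least $4$.

In this paper the question is answered for $q$ even and $N\ge 8$ even.

\begin{theorem}\label{MAIN}
As $q\to\infty$ through powers of $2$, uniformly in the even integer $N\ge10$,
\begin{equation}\label{asym}
t_2(N,q)\le(2+o(1))\,q^{\frac{N-1}{2}}.
\end{equation}
Moreover, there is an absolute constant $c$ such that, for every $q=2^h>2$,
\begin{equation}\label{expl}
t_2(N,q)\le\left\{\begin{array}{ll}
\big(2^{\lfloor h/2\rfloor}+2^{\lceil h/2\rceil}+c\big)\,q^{\frac{N-2}{2}},
& N\ge10\text{ even},\medskip\\
\big(2^{\lfloor (h+1)/2\rfloor}+2^{\lceil (h+1)/2\rceil}+c\big)\,q^{3}, & N=8.
\end{array}\right.
\end{equation}
\end{theorem}

We recall the earlier bounds for $q>2$ even. Extending Segre's cap of size $3q+2$
in $PG(3,q)$, Pambianco and Storme \cite{PS} obtained complete caps of size
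$3(q^{(N-1)/2}+\ldots+q)+2$ for $N$ odd, and
$q^{N/2}+3(q^{(N-2)/2}+\ldots+q)+2$ for $N$ even. In particular, for $N\ge3$,
\begin{equation}\label{PSB}
t_2(N,q)\le\left\{\begin{array}{ll}
4q^{\frac{N-1}{2}},& N\text{ odd},\medskip\\
(q+4)\,q^{\frac{N-2}{2}},& N\text{ even}.
\end{array}\right.
\end{equation}
After improvements by Giulietti \cite{Gi}, the problem was reduced to the plane by
Davydov, Giulietti, Marcugini and Pambianco \cite{DGMP}. For $q>8$ and $N\ge4$,
their main theorem gives
\begin{equation}\label{DGMPB}
t_2(N,q)\le\left\{\begin{array}{ll}
2q^{\frac{N-1}{2}}+(t_2(2,q)+O(1))\,q^{\frac{N-3}{2}},& N\text{ odd},\medskip\\
(t_2(2,q)+O(1))\,q^{\frac{N-2}{2}},& N\text{ even}.
\end{array}\right.
\end{equation}
For square $q$ and even $N\ge4$, Bartoli, Giulietti, Marino and Polverino
\cite{BGMP} used maximum scattered linear sets to construct complete caps of size
$2q^{(N-1)/2}$ in the affine space $AG(N,q)$, and projective complete caps of the
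same order. For $N\equiv1\pmod4$ and any $q>2$, Cossidente, Csajb\'ok, Marino and
Pavese \cite{CCMP} found complete caps of size $2(q^{(N-1)/2}+\ldots+q+1)$.

For $N$ even and $q$ a non-square, the best bounds we know of are probabilistic.
Kim and Vu \cite{KV} for $N=2$, and Bartoli, Marcugini and Pambianco \cite{BMP}
for $N\ge3$, came within a power of $\log q$ of the lower bound. Recently
Schillewaert and Verstra\"ete \cite{SV} proved that
$t_2(N,q)\le(1+o(1))\sqrt{(N+1)q^{N-1}\log q}$ for fixed $N$. Their bound for the
plane, inserted in (\ref{DGMPB}), yields
$$
t_2(N,q)\le(1+o(1))\sqrt{3\log q}\;q^{\frac{N-1}{2}},\qquad N\text{ even}.
$$
Theorem \ref{MAIN} replaces the unbounded factor $\sqrt{3\log q}$ by a constant.
Together with (\ref{PSB}), (\ref{DGMPB}) and $t_2(2,q)=o(q)$, it has the following
consequences.
\begin{itemize}
\item For all even $q>2$ and all $N\ge7$,
$t_2(N,q)=\Theta(q^{(N-1)/2})$, with absolute constants.
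\item For $q$ even, (\ref{asym}) holds for all $N\ge9$, whatever the parities of
$N$ and of $\log_2q$.
\end{itemize}

If the cap condition is dropped, our method works from dimension $4$ on. Let
$s(N,q)$ be the least size of a saturating set in $PG(N,q)$. For even $N$ and
arbitrary $q$, the previous bounds on $s(N,q)$ also contain a factor
$\sqrt{\log q}$, see \cite{BDGMP}.

\begin{theorem}\label{SAT}
As $q\to\infty$ through powers of $2$, uniformly in the even integer $N\ge4$,
$$
s(N,q)\le(2+o(1))\,q^{\frac{N-1}{2}}.
$$
\end{theorem}

For $q$ even, the order of $t_2(N,q)$ remains undetermined when $N=2$, and when
$N\in\{4,6\}$ and $q$ is a non-square. We also do not close the gap between the
constants $\sqrt2$ and $2$. By field reduction, attaining $\sqrt2$ would give binary
linear codes of covering radius $2$ with density tending to $1$, whose existence is
open as far as we know. Finally, our caps are completed by a probabilistic
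argument that needs $q$ large, so no improvement of the tables for small $q$ is
claimed.

Products of parabolas, and caps lying in two parallel hyperplanes, are borrowed
from \cite{PS}, \cite{Gi}, \cite{DGMP} and \cite{BGMP}. Joining two different
varieties is also the idea of \cite{CCMP}. The new ingredient is the identity in
Lemma \ref{key}. It turns the condition for a point to lie on a secant into an
additive condition $u+u'=t$, in which the position of the point on the secant does
not multiply $u$ or $u'$. Such a condition can be met with two sets of about
$\sqrt q$ field elements, and no subfield is needed.

Section \ref{s2} collects the facts on parabolas and sumsets that we use. The caps
are constructed in Section \ref{s3}, and Theorem \ref{SAT} is proved in Section
\ref{s4}. The argument that completes the caps is given in the Appendix.

\section{Parabolas and sumsets}\label{s2}
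From now on $q=2^h>2$. For a vector $x$ over $\fq$, let $x\sq$ be the vector of
the squares of its entries. The map $x\mapsto x\sq$ is an additive bijection. Put
$$
\cP^j=\{(a_1,a_1^2,\ldots,a_j,a_j^2)\mid a_1,\ldots,a_j\in\fq\}\subset AG(2j,q).
$$
This is an additive group of order $q^j$, and $\cP^0=\{0\}$. The following facts
are known, see \cite{PS}, \cite{Gi}.

\begin{lemma}\label{par}
If $\alpha,\alpha'\in\fq^*$ are distinct, then
$\alpha\cP^j\oplus\alpha'\cP^j=\fq^{2j}$. The set $\cP^j$ is a cap, and each point
of $AG(2j,q)\setminus\cP^j$ lies on exactly $(q-2)/2$ of its secants.
\end{lemma}
\begin{proof}
The equations $\alpha a=\alpha'a'$ and $\alpha a^2=\alpha'a'^2$ force $a=a'=0$. So
the sum is direct, and by cardinality it is the whole space. If $z$, $z+d$ and
$z+\mu d$ lie in $\cP^j$ with $\mu\ne0,1$, then $\mu d\in\cP^j\cap\mu\cP^j=\{0\}$.
Hence $\cP^j$ is a cap. For each $\alpha\ne0,1$, a point outside $\cP^j$ is uniquely
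of the form $\alpha z+(1+\alpha)z'$ with $z,z'\in\cP^j$, and each secant through the
point accounts for two values of $\alpha$.
\end{proof}

\begin{lemma}\label{key}
Let $\lambda\in\fq^*$, and let $p_1,p_2,p_3,u,u'\in\fq^m$ satisfy
\begin{equation}\label{add}
u+u'=\lambda^{-1}\big(p_1+p_2\sq\big)+p_3 .
\end{equation}
Then there exist $x,y\in\fq^m$ such that
$$
(x\sq,x,u)+\lambda\,(u',y,y\sq)=(p_1,p_2,p_3).
$$
\end{lemma}
\begin{proof}
Define $x$ by $x\sq=p_1+\lambda u'$, and $y$ by $x+\lambda y=p_2$. Then
$$
\lambda y\sq=\lambda^{-1}\big(p_2\sq+p_1+\lambda u'\big)=(u+u'+p_3)+u'=u+p_3.\qedhere
$$
\end{proof}

\begin{definition}
A nonempty set $T\subseteq\fq$ is \emph{admissible} if it is a union of cosets of an
additive subgroup $E$ with $|E|\ge q^{1/3}$, and for every $\beta\in\fq\setminus T$
there is $b\in T$ with $\beta+b\notin T+T$.
\end{definition}

The last condition then holds for the whole coset $b+E$, hence for at least
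$q^{1/3}$ elements of $T$. Every additive subgroup of order at least $q^{1/3}$ is
admissible.

We use a theorem of Kabatyanskii and Panchenko \cite{KP}: \emph{for every
$\delta>0$ and all large $l$, there is a code $X\subseteq\mathbb F_2^l$ of covering
radius $1$ with $(l+1)|X|\le(1+\delta)2^l$.} It is needed only to obtain the
constant $2$, in place of $3/\sqrt2$, when $h$ is odd.

\begin{lemma}\label{sumset}
Let $0<\delta<1$. For all large $q$ there exist admissible sets $T,T'$ with
\begin{equation}\label{TT}
T+T'=\fq,\qquad |T|\,|T'|<2q,
\end{equation}
and $|T|,|T'|\le(1+\delta)\sqrt q$.
\end{lemma}
\begin{proof}
For $h$ even, take complementary $\mathbb F_2$-subspaces of dimension $h/2$.

Let $h$ be odd. Fix $j$ so large that $l=\lceil2^{j+1/2}\rceil-1$ satisfies $l\ge5$
and $l+1\le(1+\delta)2^{j+1/2}$, and that a code $X$ as above exists. Let $Y$ consist
of $0$ and the $l$ unit vectors. Then $X+Y=\mathbb F_2^l$, and $|X|,|Y|\ge4$. For
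large $h$, write $\fq=\mathbb F_2^l\oplus E\oplus E'$ with $\dim E'=(h-1)/2-j$.
Choose linearly independent vectors $\varphi(x)\in E'$, $x\in X$, and put
$$
T=\{x+\varphi(x)\mid x\in X\}+E,\qquad T'=Y+E'.
$$
Then $T+T'=\fq$. Also $\sqrt q\le|T'|\le(1+\delta)\sqrt q$ and
$|T||T'|=(l+1)|X|2^{h-l}\le(1+\delta)q$, which gives the size bounds.

For large $h$, both $E$ and $E'$ have order at least $q^{1/3}$. Let $Z$ be the image
of $T$ in $\fq/E$, or that of $T'$ in $\fq/E'$. Then $|Z|\ge4$, and no nonempty
subset of $Z$ of even size has sum zero. Suppose that $\beta\notin Z$ and
$\beta+Z\subseteq Z+Z$. Then $\beta$ is a sum of three distinct elements of $Z$. If
$z$ is a fourth one, then $\beta+z\notin Z+Z$, a contradiction. So $T$ and $T'$ are
admissible.
\end{proof}

The next lemma completes a cap whose uncovered points lie mostly in a subspace of
odd dimension.

\begin{lemma}\label{vertex}
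Let $S$ be a cap in $PG(N,q)$, disjoint from a subspace $\Sigma$ of dimension
$2j-1\ge3$. Assume that $S$ covers at most $r_1$ points of $\Sigma$, and all but at
most $r_2$ points outside $\Sigma$. Then $S$ lies in a complete cap of size at most
$|S|+4q^{j-1}+16r_1+r_2$.
\end{lemma}
\begin{proof}
Let $F$ be the set of points of $\Sigma$ covered by $S$. By (\ref{PSB}), $\Sigma$ has
a complete cap $L$ of size $m\le4q^{j-1}$. Averaging over the projectivities of
$\Sigma$, we may assume that $|L\cap F|\le mr_1/q^{2j-1}$. The set
$S\cup(L\setminus F)$ is a cap. Every point of $\Sigma$ that it fails to cover lies on
a line joining a point of $L\cap F$ to another point of $L$. There are at most
$|L\cap F|\,mq\le16r_1$ such points. So any completion of $S\cup(L\setminus F)$ adds
at most $16r_1+r_2$ points.
\end{proof}

\section{Caps in projective spaces of even dimension}\label{s3}
Let $N=2n+4$ with $n\ge2$. Write the vectors of $V=\fq^{2n+3}$ as
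$$
v=(v_1,v_2,v_3,w),\qquad v_1,v_2,v_3\in\fq^2,\quad w=(w_0,w_1,\ldots,w_{2n-4}).
$$
Let $\sigma$ be the linear involution of $V$ which interchanges $v_1$ with $v_3$ and,
if $n\ge3$, also $w_0$ with $w_2$.

Fix $\tau\in\fq$ of absolute trace $1$, so that $a^2+ab+\tau b^2$ vanishes only for
$a=b=0$. Consider functions of $x\in\fq^2$ and $b,a\in\fq$ of the form
\begin{equation}\label{f}
f(x;b,a)=a^2+\kappa ab+\tau\kappa^2b^2+g(x)\,a,
\end{equation}
where $\kappa\in\fq^*$ and $g:\fq^2\to\fq$ is arbitrary. For $T\subseteq\fq$, let
$$
A(T,f)=\Big\{\big(x\sq,x,(b,a),(f(x;b,a),\eta)\big)\ \Big|\
x\in\fq^2,\ b\in T,\ a\in\fq,\ \eta\in\cP^{n-2}\Big\}.
$$

\begin{lemma}\label{cap}
The set $A(T,f)$ is a cap of size $|T|q^{n+1}$ in the affine space $V$.
\end{lemma}
\begin{proof}
An affine map sends three distinct collinear points either to a single point or to
three distinct collinear points. By Lemma \ref{par}, three collinear points of
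$A(T,f)$ therefore have the same $x$ and the same $\eta$. For fixed $x$, the
restriction of $f$ to a line of the $(b,a)$-plane has degree exactly $2$. So it
agrees with an affine function at no more than two points.
\end{proof}

Given $T,T'\subseteq\fq$ and two functions $f,f'$ of type (\ref{f}), put
$$
A=A(T,f),\qquad B=\sigma\big(A(T',f')\big).
$$
For $n\le3$ let $C=\emptyset$. For $n\ge4$ let $C=C_0+(0,\ldots,0,1)$, where $C_0$ is
the group
$$
C_0=\Big\{\big(x\sq,x,(b,a),(a^2,\eta)\big)\ \Big|\
x\in\fq^2,\ b\in\{0,1\},\ a\in\fq,\ \eta\in\cP^{n-2}\Big\}.
$$
Write the points of $PG(N,q)$ as $(Z_0,Z_1;v)$ with $v\in V$. Let $H_A$, $H_B$, $H_C$
be the hyperplanes $Z_1=0$, $Z_0=0$, $Z_0=Z_1$, and let $\Pi$ be their common subspace
$Z_0=Z_1=0$. Define
\begin{equation}\label{S}
S=\{(1,0;z)\mid z\in A\}\cup\{(0,1;z)\mid z\in B\}\cup\{(1,1;z)\mid z\in C\}.
\end{equation}

\begin{lemma}\label{Scap}
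The set $S$ is a cap. If $n\ge4$, it covers $H_C\setminus\Pi$.
\end{lemma}
\begin{proof}
For $n\ge4$, the set $C$ is affinely equivalent to $\{0,1\}\times\cP^{n+1}$, so it is
a cap. It covers $V$: for a point with first coordinate $\beta$, use the first
assertion of Lemma \ref{par} with the scalars $1+\beta,\beta$ if $\beta\ne0,1$, and the
last assertion otherwise.

The three parts of $S$ are caps in three hyperplanes through $\Pi$, and they miss
$\Pi$. So a collinear triple would contain one point of each part, and would give an
element of $(A+B)\cap C$. The last two coordinates have the form $(y,y^2)$ on $A+B$
and $(y,y^2+1)$ on $C$, so there is no such element.
\end{proof}

The following proposition is proved in the Appendix.

\begin{proposition}\label{completion}
Let $n\ge2$ be fixed, and let $q$ be sufficiently large. Assume that $T$ and $T'$ are
admissible, and that $S$ covers all the points outside $H_A\cup H_B$. Then $S$ lies in
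a complete cap of size at most $|A|+|B|+200q^{n+1}$.
\end{proposition}

By Lemma \ref{Scap}, the covering hypothesis holds as soon as
\begin{itemize}
\item[(*)] $A+\lambda B=V$ for all $\lambda\in\fq^*$, except possibly for $\lambda=1$
when $n\ge4$.
\end{itemize}
We choose $f$ and $f'$ to achieve (*), distinguishing two cases.

\subsection{Case (I): $N\ge10$}
Let $T,T'$ be admissible sets satisfying (\ref{TT}). They are invariant under
translation by some nonzero $\epsilon$ and $\epsilon'$, respectively. Put
$\kappa=\epsilon/\epsilon'$. Each element of $T+\kappa T'$ is then represented at least
twice, so $|T+\kappa T'|\le|T||T'|/2<q$. Choose $e\notin T+\kappa T'$, and let
\begin{equation}\label{fI}
f=a^2+ab+\tau b^2,\qquad f'=a^2+\kappa ab+\tau\kappa^2b^2+ea.
\end{equation}
These functions do not depend on $x$.

\begin{lemma}\label{caseI}
With the choice {\rm(\ref{fI})}, property {\rm(*)} holds for every $n\ge3$.
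\end{lemma}
\begin{proof}
Let
$$
U=\{(b,a,f(b,a))\mid b\in T,\,a\in\fq\},\qquad
U'=\{(b',a',f'(b',a'))\mid b'\in T',\,a'\in\fq\}.
$$
We claim that $U+U'=\fq^3$. Given $(t_1,t_2,t_3)$, choose $b\in T$ and $b'\in T'$ with
$b+b'=t_1$, and put $a'=a+t_2$. Then
$$
f(b,a)+f'(b',a')=(b+\kappa b'+e)\,a+t_2^2+(\kappa b'+e)t_2+\tau b^2+\tau\kappa^2b'^2 .
$$
The coefficient of $a$ is nonzero, so this equals $t_3$ for some $a$.

Now group the coordinates of $V$ as $(v_1,w_2)$, $(v_2,w_1)$, $(v_3,w_0)$, followed by
the remaining $2n-6$. Then
\begin{align*}
A&=\{(x\sq,x,u)\mid x\in\fq^3,\ u\in U\}\times\cP^{n-3},\\
B&=\{(u',y,y\sq)\mid y\in\fq^3,\ u'\in U'\}\times\cP^{n-3}.
\end{align*}
Apply Lemma \ref{key} with $m=3$ to the first factors, and Lemma \ref{par} to the
second factors.
\end{proof}

\subsection{Case (II): $N=8$}
Here $w=w_0$, and Lemma \ref{key} does not apply to this coordinate. We compensate by
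letting $f$ and $f'$ depend on $x=(x_1,x_2)$:
\begin{equation}\label{fII}
f=a^2+ab+\tau b^2+(x_1^2+x_2^2)\,a,\qquad f'=a^2+ab+\tau b^2+x_2^2\,a.
\end{equation}

\begin{lemma}\label{caseII}
Let $n=2$, and let $T,T'$ be additive subgroups with $T+T'=\fq$ and
$T\cap T'\ne\{0\}$. With the choice {\rm(\ref{fII})}, property {\rm(*)} holds.
\end{lemma}
\begin{proof}
Fix $\lambda\in\fq^*$ and $(p_1,p_2,p_3,p_4)\in V$. Write $p_1=(\alpha_1,\alpha_2)$ and
$p_3=(\gamma_1,\gamma_2)$, and let $(t_1,t_2)$ be the right-hand side of (\ref{add}).
Take $b\in T$ and $b'\in T'$ with $b+b'=t_1$; there are at least two choices for $b$.
For $a\in\fq$ put $a'=a+t_2$. Lemma \ref{key}, with $u=(b,a)$ and $u'=(b',a')$, gives
$x,y\in\fq^2$ for which the first six coordinates match. These satisfy
$$
x_1^2=\alpha_1+\lambda b',\qquad x_2^2=\alpha_2+\lambda a',\qquad
\lambda y_2^2=\gamma_2+a .
$$
Substituting, the last coordinate is
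\begin{align*}
f(x;b,a)+\lambda f'(y;b',a')={}&(a+a')(a+\lambda a')+(b+\alpha_1+\alpha_2)\,a+\gamma_2a'\\
&+\lambda b'(a+a')+\tau b^2+\lambda\tau b'^2 .
\end{align*}
As $a+a'=t_2$, this is an affine function of $a$, and the coefficient of $a$ is
$$
b+\alpha_1+\alpha_2+\gamma_2+(1+\lambda)t_2 .
$$
It vanishes for at most one $b$. For another choice of $b$, some $a$ gives the value
$p_4$.
\end{proof}

\subsection{An inductive construction}
In Proposition \ref{completion} the threshold for $q$ depends on $N$. To remove this
dependence we use a variant of the product construction of \cite{DGMP}. The parabola
is allowed to vary with the base point, in the spirit of the recursive constructions
of \cite{DO}.

\begin{lemma}\label{lift}
Let $K$ be a set of representatives of a complete cap in $PG(M,q)$, let $s\ge2$, and
let $\omega:K\to\mathbb F_{q^s}^*$ take at most $r$ values. Assume that every point
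outside the cap can be written as $\alpha z+\alpha'z'$, with $z,z'\in K$ and
$\alpha,\alpha'\in\fq^*$, in such a way that
\begin{equation}\label{good}
\alpha\,\omega(z')\ne\alpha'\omega(z).
\end{equation}
Then $t_2(M+2s,q)\le(|K|+16r+4)\,q^s$.
\end{lemma}
\begin{proof}
For $z\in K$ let $\Gamma_z=\{(\xi,\omega(z)\xi^2)\mid\xi\in\mathbb F_{q^s}\}$, an
additive subgroup of $\mathbb F_{q^s}^2\cong\fq^{2s}$. If $\alpha\xi=\alpha'\xi'$ and
$\alpha\omega(z)\xi^2=\alpha'\omega(z')\xi'^2$, then
$(\alpha'\omega(z)+\alpha\omega(z'))\xi^2=0$. So (\ref{good}) implies
$\alpha\Gamma_z\oplus\alpha'\Gamma_{z'}=\fq^{2s}$. Taking $z=z'$, we see as in Lemma
\ref{par} that each $\Gamma_z$ is a cap covering $AG(2s,q)$.

It follows that $\{(z,\gamma)\mid z\in K,\ \gamma\in\Gamma_z\}$ is a cap in
$PG(M+2s,q)$. It covers every point outside the subspace $\Sigma$ on which the first
$M+1$ coordinates vanish. A secant meeting $\Sigma$ joins two points with the same
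$z$, and meets $\Sigma$ in a point represented by an element of $\Gamma_z$. So at most
$rq^s$ points of $\Sigma$ are covered, and Lemma \ref{vertex} applies.
\end{proof}

\subsection{New upper bounds on $t_2(N,q)$}

\begin{theorem}\label{general}
There is an absolute constant $q_0$ with the following property. If $q\ge q_0$ and
$T,T'$ are admissible sets satisfying {\rm(\ref{TT})}, then for every even $N\ge10$
$$
t_2(N,q)\le(|T|+|T'|+3500)\,q^{\frac{N-2}{2}}.
$$
\end{theorem}
\begin{proof}
For $10\le N\le20$, use Lemma \ref{caseI} and Proposition \ref{completion}.

Let $N=10+2s$ with $s\ge6$. Let $K$ be the complete cap just obtained in $PG(10,q)$.
It consists of the two parts of $S$, with the representatives in (\ref{S}), and of at
most $200q^4$ further points. Partition $K$ as follows. The points coming from $A$
with parameter $x\ne0$ form one class, those coming from $B$ with $x\ne0$ form a second
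class, and every other point is a class by itself. The number $r$ of classes is at most
$2+2q^3+200q^4\le201q^4$, which is less than $(q^s-1)/(q-1)$ for $q\ge256$. So we can
choose $\omega$ constant on each class, with values in distinct cosets of $\fq^*$ on
distinct classes.

Let $P=\alpha z+\alpha'z'$ be a point outside $K$, on the secant $zz'$. Condition
(\ref{good}) holds unless $z,z'$ are in the same class and $\alpha=\alpha'$. In that case
$P$ is the point $z+z'$, and both $z$ and $z'$ come from $A$, say. Since $f$ does not
depend on $x$, the set $A$ is invariant under translation by $(x\sq,x,0,0)$.
Translating $z$ and $z'$ in this way, we get a secant through $P$ with one end having
$x=0$, and this secant satisfies (\ref{good}). The same argument applies to $B$.

Lemma \ref{lift} now gives
$t_2(N,q)\le\big((|T|+|T'|+200)q^4+16\cdot201q^4+4\big)q^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
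Inequality (\ref{asym}) follows from Theorem \ref{general} and Lemma \ref{sumset}.

Consider (\ref{expl}) for large $q$. For $N\ge10$, apply Theorem \ref{general} to
complementary $\mathbb F_2$-subspaces of dimensions $\lfloor h/2\rfloor$ and
$\lceil h/2\rceil$. For $N=8$, apply Lemma \ref{caseII} and Proposition
\ref{completion} to subspaces of dimensions $\lfloor(h+1)/2\rfloor$ and
$\lceil(h+1)/2\rceil$ whose sum is $\fq$. The finitely many remaining values of $q$ are
handled by (\ref{PSB}), after increasing $c$.
\end{proof}

\section{Saturating sets in projective spaces of even dimension}\label{s4}

\begin{proof}[Proof of Theorem \ref{SAT}]
Let $N=2j+4$ with $j\ge0$, and let $T+T'=\fq$. In $PG(N,q)$ take the points
$$
(1,0;x^2,x,b,\eta)\quad\text{and}\quad(0,1;b',x,x^2,\eta),
$$
where $x\in\fq$, $b\in T$, $b'\in T'$ and $\eta\in\cP^j$. By Lemma \ref{key} with $m=1$,
and by Lemma \ref{par}, they cover every point $(1,\lambda;v)$ with $\lambda\ne0,1$. The
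other points lie in three hyperplanes. In each of these add a complete cap of size at
most $4q^{(N-2)/2}$, which exists by (\ref{PSB}). This gives
$$
s(N,q)\le(|T|+|T'|+12)\,q^{\frac{N-2}{2}},
$$
and Lemma \ref{sumset} finishes the proof.
\end{proof}

\section{Appendix: Proof of Proposition \ref{completion}}
We add to $S$ a random cap in $\Pi$ which, together with $S$, covers almost all the
remaining points. Throughout, $n$ is fixed and $q$ is large.

Identify $\Pi$ with the projective space of $V$. Let $\Delta$ be the set of points of
$\Pi$ covered by $S$. These are the directions of the secants of $A$, of $B$ and of $C$.
If $D\subseteq\Pi\setminus\Delta$ is a cap, then so is $S\cup D$, because a line through
two points of $D$ lies in $\Pi$.

Write $v_i=(v_{i1},v_{i2})$, and define
$$
\pi:V\to\fq^3,\qquad\pi(v)=(v_{21},\ v_{22},\ v_{12}+v_{32}).
$$
Then $\pi\circ\sigma=\pi$. On the vectors of $A$ and of $C$ we have
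$\pi=(x_1,x_2,x_2^2+a)$. The kernel of $\pi$ defines a subspace $\Sigma$ of $\Pi$ of
dimension $2n-1$.

Let $\cH\subset\fq^3$ be a set of representatives of a hyperoval of $PG(2,q)$, that is, a
cap of size $q+2$. For $k\in\cH$ let $\Phi_k=\pi^{-1}(k)$. This is an affine space of
dimension $2n$, whose vectors represent distinct points of $\Pi$. We regard it as a
subset of $\Pi$, and put $\Delta_k=\Delta\cap\Phi_k$.

\begin{lemma}\label{small}
We have $|\Delta\cap\Sigma|\le2q^n$, and $|\Delta_k|\le2q^{n+1}$ for every $k\in\cH$. At
most $2(q-1)q^{n-2}$ points of $\Phi_k$ are directions of secants of $C$.
\end{lemma}
\begin{proof}
The vectors $(x\sq,x,u,(w_0,\eta))$, with $x,u\in\fq^2$, $w_0\in\fq$ and
$\eta\in\cP^{n-2}$, form a group $G$ of order $q^{n+3}$. It contains $A+A$ and $C+C$,
while $\sigma(G)$ contains $B+B$. Since $\pi$ maps $G$ onto $\fq^3$, each of its fibres in
$G$ has $q^n$ elements, and the same holds for $\sigma(G)$. A point of $\Delta_k$ is
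represented by an element of $G\cup\sigma(G)$ lying over one of the $q-1$ nonzero multiples
of $k$. A point of $\Delta\cap\Sigma$ is represented by one lying over $0$. This proves the
first two bounds. For the last one, argue in the same way with $C_0$, which has order
$2q^{n+1}$.
\end{proof}

\begin{lemma}\label{many}
Let $X\in\{A,B\}$, and let $p\in V$ be a point not covered by $X$. For $k\in\cH$, put
$$
R_k=\{v\in\Phi_k\setminus\Delta\mid p+\nu v\in X\text{ for some }\nu\in\fq^*\}.
$$
Then $|R_k|\ge q^{n-3/4}$ for at least $q-2$ elements $k\in\cH$.
\end{lemma}
\begin{proof}
We treat $X=A$. The case $X=B$ follows by applying $\sigma$, since the only fact used
about $C$ is the count in Lemma \ref{small}. Write $p=(p_1,p_2,p_3,p_4)$, let $\beta$ be
the first entry of $p_3$, and put $d=p_1+p_2\sq$.

Suppose that $d=0$ and $\beta\in T$. Then $p$ lies in the affine subspace $v_1=p_1$,
$v_2=p_2$, $v_{31}=\beta$, of dimension $2n-2$. This subspace meets $A$ in an affine image
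of $\cP^{n-1}$, so $p$ is covered by Lemma \ref{par}. Hence either $d\ne0$ or
$\beta\notin T$. In the first case let $T_p=T$. Otherwise let $T_p$ be the set of
$b\in T$ with $\beta+b\notin T+T$. By admissibility, $|T_p|\ge q^{1/3}$.

For $k=(k_1,k_2,k_3)\in\cH$ write $\bar k=(k_1,k_2)$. Discard those $k$ with $k_2=0$. If
$d\ne0$, discard also those for which $\bar k\sq$ is proportional to $d$. The discarded
points lie on at most two lines, so at least $q-2$ elements of $\cH$ remain. Fix one of
them.

Let $\nu\in\fq^*$, and let $z\in A$ have parameters $x,b,a,\eta$. The vector
$v=(p+z)/\nu$ lies in $\Phi_k$ exactly when $x=p_2+\nu\bar k$ and $a$ takes one value,
determined by $\nu$. So each choice of $\nu\in\fq^*$, $b\in T_p$ and $\eta\in\cP^{n-2}$
gives a vector $v\in\Phi_k$. These vectors are distinct, because $p$ is on no secant of
$A$. They satisfy
$$
v_1=\nu^{-1}d+\nu\bar k\sq,\qquad v_2=\bar k,\qquad v_3=\nu^{-1}\big(p_3+(b,a)\big).
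$$

Assume that such a $v$ is the direction of a secant of $A$, say $\nu'v\in A+A$ with
$\nu'\in\fq^*$. Then $v_1=\nu'\bar k\sq$ and $\nu'v_{31}\in T+T$. If $d\ne0$, the first
relation contradicts the choice of $k$. If $d=0$, it gives $\nu'=\nu$, and the second
relation becomes $\beta+b\in T+T$, contradicting $b\in T_p$.

If $v$ is the direction of a secant of $B$, then $v_3\in\fq\bar k\sq$. As $k_2\ne0$, this
happens for at most one $b$ for each $\nu$. Removing also the directions of the secants of
$C$, we get
$$
|R_k|\ge(q-1)\,q^{n-2}\,(q^{1/3}-3)\ge q^{n-3/4}.\qedhere
$$
\end{proof}

For each $k\in\cH$, independently, choose a uniformly random affine bijection
$g_k:AG(2n,q)\to\Phi_k$. Put
$$
D_k=g_k(\cP^n),\qquad D=\bigcup_{k\in\cH}(D_k\setminus\Delta).
$$
Three collinear points of $D$ would project under $\pi$ either to a single point or to
three collinear points of the hyperoval. So $D$ is a cap, and hence so is $S\cup D$.

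\begin{lemma}\label{hit}
Let $R\subseteq\Phi_k$ and $\mu=|R|/q^n$. Then $D_k$ meets $R$ with probability at least
$\mu/(1+\mu)$.
\end{lemma}
\begin{proof}
Let $J=|D_k\cap R|$, with $R\neq\emptyset$. The affine group is $2$-transitive, so
$\mathbb E J=\mu$ and $\mathbb E[J(J-1)]\le\mu^2$. By the Cauchy--Schwarz inequality,
$\Pr(J>0)\ge(\mathbb EJ)^2/\mathbb E[J^2]\ge\mu/(1+\mu)$.
\end{proof}

We now bound the number of points outside $\Sigma$ that $S\cup D$ fails to cover. By
hypothesis, such points lie in $H_A\cup H_B$. There are three cases.

\emph{Case (1): points of $(H_A\cup H_B)\setminus\Pi$.} Consider $(1,0;p)$ with $p$ not
covered by $A$; the points of $H_B$ are treated in the same way. If $D_k$ meets $R_k$ for
some $k$, then $(1,0;p)$ is on a line joining a point of $S$ to a point of $D$. By Lemmas
\ref{many} and \ref{hit}, the probability that this fails for all $k$ is at most
$$
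\big(1-\tfrac12q^{-3/4}\big)^{q-2}\le\exp\big(-\tfrac14q^{1/4}\big).
$$

\emph{Case (2): points $y\in\Pi\setminus\Sigma$ lying in no $\Phi_k$.} Fix a vector
representing $y$. The secants of the hyperoval through $\pi(y)$ split $\cH$ into
$(q+2)/2$ pairs. For such a pair write $\pi(y)=\alpha k+\alpha'k'$. Then
$\psi(v)=(y+\alpha v)/\alpha'$ is a bijection from $\Phi_k$ to $\Phi_{k'}$, and the points
$y$, $v$, $\psi(v)$ are collinear. The set $W=\Delta_k\cup\psi^{-1}(\Delta_{k'})$ has at
most $4q^{n+1}\le q^{2n}/4$ points. By Markov's inequality, $|D_k\setminus W|\ge q^n/2$
with probability at least $1/2$. Given such a $D_k$, Lemma \ref{hit} shows that $D_{k'}$
meets $\psi(D_k\setminus W)$ with probability at least $1/3$, and then $D$ covers $y$.
Different pairs are independent, so $y$ is uncovered with probability at most
$(5/6)^{(q+2)/2}$.

\emph{Case (3): points $y\in\Phi_k$.} The points of $\Delta$ and of $D_k$ are covered. So
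let $y\notin\Delta$, and condition on a value $y_0=g_k^{-1}(y)$ outside $\cP^n$. By Lemma
\ref{par} we can fix two secants of $\cP^n$ through $y_0$. If $y$ is uncovered, then each
of them has an end mapped into $\Delta_k$. There are four ways to pick one end of each
secant. For each of them, the images of the two ends are uniformly distributed over the
$(q^{2n}-1)(q^{2n}-q)$ ordered pairs of points of $\Phi_k$ that form a triangle with $y$.
Hence $y$ is uncovered with probability at most
$$
\frac{4|\Delta_k|^2}{(q^{2n}-1)(q^{2n}-q)}\le32\,q^{2-2n}.
$$
The expected number of uncovered points in this case is therefore at most
$32q^2(q+2)\le64q^3$. With probability at least $1/2$, there are at most $128q^3$ of them.

Cases (1) and (2) involve at most $3q^{2n+3}$ points. So the probability that any of those
points is uncovered tends to $0$ as $q\to\infty$. We can thus fix $D$ such that $S\cup D$
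covers all but at most $128q^3$ points outside $\Sigma$.

The cap $S\cup D$ is disjoint from $\Sigma$. A point of $\Sigma$ that it covers is either
in $\Delta$ or is the direction of a secant of some $D_k$. Each $D_k$ is a coset of a group
of order $q^n$, so there are at most $2q^n+(q+2)q^n\le2q^{n+1}$ such points. By Lemma
\ref{vertex}, $S\cup D$ lies in a complete cap of size at most
$$
|A|+|B|+2q^{n+1}+(q+2)q^n+4q^{n-1}+32q^{n+1}+128q^3\le|A|+|B|+200q^{n+1}.
$$
This proves Proposition \ref{completion}.\qed

\begin{thebibliography}{99}
\bibitem{BDGMP} D. Bartoli, A.A. Davydov, M. Giulietti, S. Marcugini and F. Pambianco,
Upper bounds on the smallest size of a saturating set in projective planes and spaces of
even dimension, arXiv:1702.07939.

\bibitem{BGMP} D. Bartoli, M. Giulietti, G. Marino and O. Polverino, Maximum scattered
linear sets and complete caps in Galois spaces, \emph{Combinatorica}, Vol. 38 (2018),
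pp. 255--278.

\bibitem{BMP} D. Bartoli, S. Marcugini and F. Pambianco, A probabilistic construction of
small complete caps in projective spaces, arXiv:1406.5060.

\bibitem{CCMP} A. Cossidente, B. Csajb\'ok, G. Marino and F. Pavese, Small complete caps
in $PG(4n+1,q)$, arXiv:2105.14939.

\bibitem{DGMP} A.A. Davydov, M. Giulietti, S. Marcugini and F. Pambianco, New inductive
constructions of complete caps in $PG(N,q)$, $q$ even, arXiv:0901.0367.

\bibitem{DO} A.A. Davydov and P.R.J. \"Osterg\aa rd, Recursive constructions of complete
caps, \emph{J. Statist. Plann. Inference}, Vol. 95 (2001), pp. 167--173.

\bibitem{Gi} M. Giulietti, Small complete caps in $PG(N,q)$, $q$ even,
\emph{J. Combin. Des.}, Vol. 15 (2007), pp. 420--436.

\bibitem{KP} G.A. Kabatyanskii and V.I. Panchenko, Unit sphere packings and coverings of
the Hamming space, \emph{Problems Inform. Transmission}, Vol. 24 (1988), pp. 261--272.

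\bibitem{KV} J.H. Kim and V. Vu, Small complete arcs in projective planes,
\emph{Combinatorica}, Vol. 23 (2003), pp. 311--363.

\bibitem{PS} F. Pambianco and L. Storme, Small complete caps in spaces of even
characteristic, \emph{J. Combin. Theory Ser. A}, Vol. 75 (1996), pp. 70--84.

\bibitem{SV} J. Schillewaert and J. Verstra\"ete, Maximal independent sets in set systems,
arXiv:2611.20167.
\end{thebibliography}
\end{document}
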